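# Quasiclassical Green function and the first energy correction to Delbrück scattering at non-zero momentum transfer

Claude

*Autonomous unpublished manuscript*

**Abstract.** The small-angle Delbrück amplitudes are expanded one order beyond their high-energy limit, at arbitrary momentum transfer and exactly in the strength of a spherically symmetric field. The correction to the helicity-conserving amplitude is a quadratic polynomial in $\ln(-i\omega/m)$ with real coefficients. Both logarithmic coefficients are found, and they give the complete $1/\omega$ correction to the differential cross section. For the Coulomb field the result is expressed through hypergeometric functions. Screening is included for the Molière potential.

## 1 Introduction

In a high-energy QED process in the field of a heavy atom the angular momenta are large, and the field can be treated exactly with a quasiclassical Green function. Lee and Milstein [1] constructed this function for any decreasing spherically symmetric potential. Its first correction was found by Lee, Milstein and Strakhovenko [2], and a path-integral derivation of the leading term has appeared recently [3]. The second correction to a scattering amplitude involves, in general, small angular momenta as well [4].

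A standard application is Delbrück scattering [5], which has been measured accurately at photon energies $\omega=140$–$450$ MeV [6]. Let $m$ be the electron mass, $\Delta$ the momentum transfer and $Z$ the nuclear charge number, and put $\eta=Z\alpha$, $\hbar=c=1$. At fixed $\Delta$ the leading amplitudes are imaginary and proportional to $\omega$. They are known exactly in $\eta$ for the Coulomb field [7, 8, 9] and for a screened field [1]. In the Born approximation the amplitudes are known at all energies as multiple integrals [10], and their leading terms have recently been integrated in closed form [11]. Numerical results to all orders in $\eta$ exist at a few MeV [12].

Beyond the leading order, analytic results exact in $\eta$ are, to our knowledge, confined to $\Delta=0$. The real part of the forward amplitude in a screened field was obtained in [2]. The first correction to its Coulomb part was obtained in [13], where it turned out to be numerically large.

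In the present paper we find the first correction at arbitrary $\Delta\ll\omega$ for an arbitrary central potential. The general result is given by (25)–(28), and its closed form for the Coulomb field by (37) and (38). A real constant in the helicity-conserving amplitude is not evaluated, and we show that it does not enter the cross section at this order.

We expand at $\omega\to\infty$ with $\Delta$ and the potential fixed, and estimate the omitted terms by power counting. For screening radius $r_c$ this requires $\omega\gg m,\Delta$ and $\omega\gg m^2/\max(\Delta,r_c^{-1})$.

## 2 Green function

Let $V(r)$ be smooth for $r>0$, with $-\eta/r\le V\le0$ and $\eta<1$. Its bound levels then lie between $0$ and $m$. We use the Green function

$$G(\mathbf r',\mathbf r|\varepsilon)=\langle\mathbf r'|(\varepsilon-V-\boldsymbol\alpha\cdot\mathbf p-\gamma^0m)^{-1}|\mathbf r\rangle ,\tag{1}$$

which differs from that of [1] by a factor $\gamma^0$. Write $\mathbf r=(\boldsymbol\rho,z)$ and $\tau=z'-z$, and introduce

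$$\Pi_\pm=\tfrac12(1\pm\alpha_z),\qquad Q=\boldsymbol\alpha_\perp\cdot\mathbf p_\perp+\gamma^0m,\qquad N=(\varepsilon-V+p_z)^{-1}.$$

We have $Q\Pi_\pm=\Pi_\mp Q$ and $Q^2=p_\perp^2+m^2$. Eliminating the $\Pi_-$ component from the Dirac equation gives the exact identity

$$G=(1+NQ)\,\Pi_+\,\frac1{\varepsilon-V-p_z-QNQ}\,(1+QN)+N\Pi_- .\tag{2}$$

On waves that move at small angles to the $z$ axis, $N=1/2\varepsilon+O(\varepsilon^{-2})$. The denominator in (2) then becomes a Schrödinger operator, with $z$ in the role of time. Define

$$i\partial_{z'}\,\mathcal U_{\varepsilon,V}(z',z)=\Big[\frac{p_\perp^2+m^2}{2\varepsilon}+V(\boldsymbol\rho,z')\Big]\mathcal U_{\varepsilon,V}(z',z),\qquad \mathcal U_{\varepsilon,V}(z,z)=1.\tag{3}$$

For $\varepsilon\gg m$ we obtain

$$G(\mathbf r',\mathbf r|\varepsilon)=-i\theta(\tau)e^{i\varepsilon\tau}\langle\boldsymbol\rho'|\Big(1+\frac Q{2\varepsilon}\Big)\Pi_+\,\mathcal U_{\varepsilon,V}\Big(1+\frac Q{2\varepsilon}\Big)|\boldsymbol\rho\rangle ,\tag{4}$$

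$$G(\mathbf r,\mathbf r'|-\varepsilon)=i\theta(\tau)e^{i\varepsilon\tau}\langle\boldsymbol\rho|\Big(1-\frac Q{2\varepsilon}\Big)\Pi_+\,\mathcal U^{T}_{\varepsilon,-V}\Big(1-\frac Q{2\varepsilon}\Big)|\boldsymbol\rho'\rangle .\tag{5}$$

The Hamiltonian in (3) has no correction of order $1/\varepsilon$, either spin-dependent or proportional to $V^2$. So (4) and (5) contain the first quasiclassical correction of [2]. Equations of this type are familiar from light-front QED [14] and from the theory of finite formation lengths [15]. We leave $\mathcal U$ unexpanded because we shall need pairs that are created and annihilated inside the field.

Two properties at complex energy will be used. First, $\mathcal U$ is a contraction for $\operatorname{Im}\varepsilon>0$, so (4) extends to large $|\varepsilon|$ in the quadrant $0\le\arg\varepsilon\le\pi/2$. Second, in the Majorana representation $\boldsymbol\alpha$ is real and $\gamma^0$ is imaginary. Complex conjugation of (1) therefore gives, at any energy,

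$$G^*(\mathbf r',\mathbf r|\varepsilon;V)=-G(\mathbf r',\mathbf r|-\varepsilon^*;-V).\tag{6}$$

## 3 Delbrück scattering

Let $\mathbf k_1,\mathbf e_1$ and $\mathbf k_2,\mathbf e_2$ be the momenta and polarizations of the initial and final photons. The amplitude is

$$M=2i\alpha\int d\varepsilon\int d\mathbf r\,d\mathbf r'\,e^{i(\mathbf k_1\cdot\mathbf r-\mathbf k_2\cdot\mathbf r')}\operatorname{Tr}\big[\boldsymbol\alpha\cdot\mathbf e_2^*\,G(\mathbf r',\mathbf r|\varepsilon)\,\boldsymbol\alpha\cdot\mathbf e_1\,G(\mathbf r,\mathbf r'|\varepsilon-\omega)\big],\tag{7}$$

with the Feynman contour in $\varepsilon$ and $d\sigma/d\Omega=|M|^2/16\pi^2$. We direct $z$ along $\mathbf k_1+\mathbf k_2$ and measure azimuths from $\boldsymbol\Delta=\mathbf k_2-\mathbf k_1$. The transverse parts of the helicity vectors are $(1,\pm i)/\sqrt2$, as in [1]. The independent amplitudes are $M^{++}$ and $M^{+-}$. Both are even in $V$ by Furry's theorem.

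The free loop must be subtracted in (7). We subtract it with $\varepsilon$ replaced by $\varepsilon-V(r)$ and expanded through order $V^2$. The extra terms are total derivatives in $\varepsilon$ and do not change $M$. At fixed $\varepsilon$ they remove the local terms proportional to $V$ and $V^2$.

Put $\varepsilon_1=\varepsilon$ and $\varepsilon_2=\omega-\varepsilon$, and let us estimate the error made by using (4) and (5) in $dM/d\varepsilon$. In this estimate $\varepsilon$ denotes the smaller energy, and $\ell$ any of the fixed lengths $1/m$, $1/\Delta$, $r_c$.

A pair with relative transverse momentum $p\gtrsim1/\ell$ exists over a distance $\tau\sim\varepsilon/p^2$. The omitted part of the Hamiltonian causes a relative error $O(p^2/\varepsilon^2)$. The error $V/\varepsilon$ in the factors $NQ$ has no larger effect, since it is present only for the fraction $\ell/\tau$ of vertex positions that lie in the field. The pair is neutral and has size $1/p$, so it contributes $O(1/p^2)$ per logarithmic interval of $p$. The error is thus $O(\varepsilon^{-2})$ per interval.

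The exceptions to this counting are the terms with no transverse derivatives of $V$, which are of order $V^2p^2/\varepsilon^3$. For $\tau\gtrsim\ell$ they are already $O(\varepsilon^{-2})$, and for $\tau\ll\ell$ the subtraction reduces them by $(\tau/\ell)^2$. Backward-moving waves give only local terms, which after the subtraction are also $O(\varepsilon^{-2})$. The same holds for distances $r\lesssim1/\varepsilon$ from a point nucleus, which occupy an area $\varepsilon^{-2}$.

Hence (4) and (5) give $dM/d\varepsilon$ with an error $O(\varepsilon_1^{-2}+\varepsilon_2^{-2})$, up to logarithms. We choose $\Lambda\gg m,\Delta$ and treat the interval $\Lambda<\varepsilon<\omega-\Lambda$ and the two ends separately. We take $\omega\to\infty$ first and $\Lambda\to\infty$ afterwards.

### 3.1 Relativistic pair

Let $x=\varepsilon_1/\omega$, $\bar x=1-x$, $\mu=x\bar x\omega$ and $n=x^2+\bar x^2$. The transverse coordinates of the electron and positron are $\boldsymbol\rho_1$ and $\boldsymbol\rho_2$. We put $\mathbf R=x\boldsymbol\rho_1+\bar x\boldsymbol\rho_2$ and $\mathbf d=\boldsymbol\rho_1-\boldsymbol\rho_2$, with azimuths $\phi_R$ and $\phi$.

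Substitute (4) and (5) into (7). On the subspace $\Pi_+=1$ the photon vertex becomes

$$\Gamma=\frac1{2\mu}\big[(\bar x-x)\,\mathbf p\cdot\mathbf e+i\Sigma_z(\mathbf p\times\mathbf e)_z+m\gamma^0\boldsymbol\alpha\cdot\mathbf e\big],\qquad \mathbf p=-i\nabla_{\mathbf d},\tag{8}$$

where $\mathbf e$ is the transverse part of the polarization vector. The terms with $\mathbf k_\perp$ have cancelled against $e_z=-\mathbf k_\perp\cdot\mathbf e/\omega$. The pair has evolution operator $\mathcal U$ with Hamiltonian $K+U(z)$, where

$$K=\sum_{i=1,2}\frac{m^2-\nabla_i^2}{2\varepsilon_i}-\frac{\Delta^2}{8\omega},\qquad U(z)=V(\boldsymbol\rho_1,z)-V(\boldsymbol\rho_2,z).\tag{9}$$

The constant in $K$ comes from $k_z=\omega-\Delta^2/8\omega$.

Define the photon wave functions $\psi_j=-\sqrt\alpha\,K^{-1}\Gamma_j\,\delta(\mathbf d)e^{i\mathbf k_j\cdot\mathbf R}$. On these states $K=(p^2+m^2)/2\mu$. Taking the trace, we find $\operatorname{tr}\psi_2^\dagger\psi_1=Pe^{-i\boldsymbol\Delta\cdot\mathbf R}$ with the known weights [14]

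$$P^{++}=\frac{\alpha m^2}{2\pi^2}\big[nK_1^2(md)+K_0^2(md)\big],\qquad P^{+-}=-\frac{\alpha m^2}{\pi^2}\,x\bar x\,K_1^2(md)\,e^{2i\phi}.\tag{10}$$

Here $K_{0,1}$ are modified Bessel functions.

Let $\mathcal U_0$ be the free evolution operator. We use $\mathcal U-\mathcal U_0=-i\int\mathcal U_0U\mathcal U_0-\iint\mathcal U_0U\mathcal UU\mathcal U_0$ and integrate over the positions of the two vertices. This gives

$$\frac{dM}{dx}=-2\omega\int dz\,\langle\psi_2|U(z)|\psi_1\rangle+2i\omega\iint_{z'>z}dz\,dz'\,\langle\psi_2|U(z')\,\mathcal U(z',z)\,U(z)|\psi_1\rangle .\tag{11}$$

If $K$ is neglected in $\mathcal U$, then $\mathcal U=S(z',z)=\exp(-i\int_z^{z'}U)$, and (11) equals $2i\omega\langle\psi_2|1-S(\infty,-\infty)|\psi_1\rangle$. Its part even in $V$ is $i\omega A(x)$, where

$$A(x)=2\int d\boldsymbol\rho_1d\boldsymbol\rho_2\,Pe^{-i\boldsymbol\Delta\cdot\mathbf R}(1-\cos\chi),\qquad\chi=\int_{-\infty}^\infty U\,dz .\tag{12}$$

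The real numbers $A^{+\pm}=\int_0^1A^{+\pm}(x)\,dx$ are the leading-order results of [1, 7, 8, 9].

The correction is obtained by replacing $\mathcal U$ with $\mathcal U-S$ in the second term of (11). To write it, put $E=\partial_\rho V(\rho,z)$ and $E'=\partial_\rho V(\rho,z')$, and define

$$w(\rho)=\iint_{z'>z}dz\,dz'\,\tau EE'=-\rho\,\partial_\rho\int_{-\infty}^\infty V^2dz ,\tag{13}$$

$$W=\int d\boldsymbol\rho\,e^{-i\boldsymbol\Delta\cdot\boldsymbol\rho}\,w,\qquad W_1=\int d\boldsymbol\rho\,e^{-i\boldsymbol\Delta\cdot\boldsymbol\rho}\iint_{z'>z}dz\,dz'\,\tau\Big(\ln\frac{m\tau}2+C\Big)EE'.\tag{14}$$

Here $C$ is the Euler constant. The second form in (13) follows from $zE=\rho\,\partial_zV$. The function $w$ is the one that corrects the eikonal phase in potential scattering [16].

We cannot expand in $K$ everywhere, because $U\psi_j$ is discontinuous at $\mathbf d=0$. We therefore split the integral over $\mathbf d$ at a radius $d_0$ with $\ell/\mu\ll d_0^2\ll\ell^2$.

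For $d>d_0$ we use $\mathcal U-S=-i\int_z^{z'}d\zeta\,S(z',\zeta)KS(\zeta,z)$. The integrals over $z$ and $z'$ are integrals of total derivatives, and the contribution is

$$-2\omega\int d\zeta\,\langle\psi_2|aKb|\psi_1\rangle_{d>d_0},\qquad a=S(\infty,\zeta)-1,\quad b=S(\zeta,-\infty)-1 .$$

Let $\mathcal P=Pe^{-i\boldsymbol\Delta\cdot\mathbf R}$ and $\mathbf J_i=\operatorname{tr}[\psi_2^\dagger\nabla_i\psi_1-(\nabla_i\psi_2^\dagger)\psi_1]$. For $\mathbf d\ne0$ we have $K\psi_j=0$, hence $\sum_i\nabla_i\cdot\mathbf J_i/\varepsilon_i=0$ and

$$\operatorname{tr}\psi_2^\dagger aKb\psi_1=\sum_i\frac1{2\varepsilon_i}\Big\{\mathcal P\,\nabla_ia\cdot\nabla_ib-\tfrac12(a\nabla_ib-b\nabla_ia)\cdot\mathbf J_i-\nabla_i\cdot\big(\mathcal Pa\nabla_ib+\tfrac12ab\,\mathbf J_i\big)\Big\}.\tag{15}$$

For a point nucleus this identity holds in the sense of distributions, since at each $\zeta\neq0$ one of $a$, $b$ is smooth on the lines $\boldsymbol\rho_i=0$.

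The first term of (15) is integrated with $\int d\zeta\,\nabla_ia\cdot\nabla_ib=-e^{-i\chi}w(\rho_i)$. The second term is odd in $\zeta$, because $a(\zeta)=b(-\zeta)$, and drops out. The third term reduces to a flux through the circle $d=d_0$, to which the purely azimuthal $\mathbf J_i$ do not contribute. On this circle $\int d\zeta\,a\,\partial_db=-d_0\,w(R)\cos^2(\phi-\phi_R)$. The part of the outer contribution that is even in $V$ is therefore

$$\int_{d>d_0}d\boldsymbol\rho_1d\boldsymbol\rho_2\,\mathcal P\cos\chi\Big[\frac{w(\rho_1)}x+\frac{w(\rho_2)}{\bar x}\Big]+\begin{cases}\dfrac{\alpha nW}{2\pi x\bar x}&\text{for }M^{++},\\[2mm]\alpha\displaystyle\int_0^\infty\rho\,w\,J_2(\Delta\rho)\,d\rho&\text{for }M^{+-}.\end{cases}\tag{16}$$

For $d<d_0$ only the most singular term survives as $d_0\to0$. It is of second order in the field. We may put $U=Ed\cos(\phi-\phi_R)$ and $\psi_1\propto e^{i\phi}/d$, so that

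$$U\psi_1\propto\tfrac12E\,\big(e^{2i\phi-i\phi_R}+e^{i\phi_R}\big).$$

We may also put $\mathcal U=\exp(s\nabla_{\mathbf d}^2)$ with $s=i\tau/2\mu$. This operator leaves the constant harmonic unchanged. For the other harmonic,

$$\big(e^{s\nabla^2}-1\big)e^{2i\phi}=-e^{2i\phi}\,\frac{1-e^{-t}}t,\qquad t=\frac{d^2}{4s},\tag{17}$$

as is verified by differentiation in $s$. The integral of $(1-e^{-t})/t$ over the disc $d<d_0$ is $4\pi s[\ln(d_0^2/4s)+C]$. The inner contribution to $dM^{++}/dx$ is thus

$$\frac{\alpha n}{2\pi x\bar x}\Big\{W\Big[\ln\frac{-i\mu}m+2\ln\frac{md_0}2+2C\Big]-W_1\Big\}.\tag{18}$$

For $M^{+-}$ the inner contribution vanishes on integration over $\phi$.

Adding (16) and (18) and using $1/x\bar x=1/x+1/\bar x$, we obtain

$$\frac{dM^{++}}{dx}=i\omega A^{++}(x)+\frac{\Phi(x)}x+\frac{\Phi(\bar x)}{\bar x},\qquad\Phi(x)=\frac{\alpha nW}{2\pi}\ln\frac{-ix\omega}m+\Phi_0(x),\tag{19}$$

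$$\Phi_0(x)=\int_{d>d_0}d\boldsymbol\rho_1d\boldsymbol\rho_2\,\mathcal P^{++}w(\rho_1)\cos\chi+\frac{\alpha n}{2\pi}\Big\{W\Big[\ln\bar x+2\ln\frac{md_0}2+2C+1\Big]-W_1\Big\}.\tag{20}$$

The dependence on $d_0$ cancels in (20). The function $\Phi_0$ is real and independent of $\omega$.

### 3.2 Ends of the spectrum

The integral of (19) diverges at $x=0$ and $x=1$, where one particle is slow. For $\varepsilon<\Lambda$ and $|\varepsilon|\ll\omega$ we keep the exact electron Green function. The positron moves along a straight line, and (5) reduces to

$$i\theta(\tau)\,\Pi_+\,\delta(\boldsymbol\rho-\boldsymbol\rho')\exp\Big[i(\omega-\varepsilon)\tau+i\int_z^{z'}V\Big].$$

Then $dM/d\varepsilon$ becomes independent of $\omega$. This is the mechanism of the energy-independent term in Compton scattering [17].

The matrix that multiplies $G$ under the trace is $\Pi_-[\mathbf e_1\cdot\mathbf e_2^*+i\Sigma_z(\mathbf e_1\times\mathbf e_2^*)_z]$. It vanishes for helicity flip, so the ends do not contribute to $M^{+-}$. For $M^{++}$ the term with $\Sigma_z$ drops out by parity, and $dM^{++}/d\varepsilon$ equals

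$$F(\varepsilon;V)=-2\alpha\int d\boldsymbol\rho\,e^{-i\boldsymbol\Delta\cdot\boldsymbol\rho}\iint_{z'>z}dz\,dz'\exp\Big(-i\varepsilon\tau+i\int_z^{z'}V\Big)\operatorname{Tr}\big[\Pi_-G(\boldsymbol\rho,z';\boldsymbol\rho,z|\varepsilon)\big],\tag{21}$$

with the subtraction understood. By charge conjugation the other end gives $F(\varepsilon;-V)$. Denote the sum of the two by $F_s(\varepsilon)$. It has the following properties.

First, $F_s$ is analytic in the first and third quadrants. Indeed, $G$ behaves as $\exp(i\kappa\tau)$ with $\kappa^2=\varepsilon^2-m^2$ and $\operatorname{Im}\kappa>|\operatorname{Im}\varepsilon|$, so the integral over $\tau$ converges there.

Second, (6) gives $F^*(\varepsilon;V)=-F(-\varepsilon^*;-V)$. Hence $F_s\,d\varepsilon$ is real on the imaginary axis.

Third, in the third quadrant the phases of $G$ and of $e^{-i\varepsilon\tau}$ add, so that $\tau\sim1/|\varepsilon|$ at large $|\varepsilon|$. Only local terms remain, and after the subtraction they are $O(\varepsilon^{-2})$. The same estimate covers negative $\varepsilon$ of order $\omega$.

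Fourth, at large $|\varepsilon|$ in the first quadrant the calculation of Section 3.1 applies. With an error $O(\varepsilon^{-2})$ up to logarithms,

$$F_s(\varepsilon)=2iA^{++}(0)+\frac2\varepsilon\Big[\frac{\alpha W}{2\pi}\ln\frac{-i\varepsilon}m+\Phi_0(0)\Big].\tag{22}$$

The Feynman contour runs from $-\infty$ below the left cut, through $\varepsilon=0$, to $\Lambda$ above the right cut. We deform it into the line from $-i\infty$ to $i\Lambda$, followed by the arc from $i\Lambda$ to $\Lambda$. The line gives a real number independent of $\omega$.

On the arc we use (22). Its first term gives a real number plus $2iA^{++}(0)\Lambda$, which completes the integral of $i\omega A^{++}(x)$ to the whole interval $0<x<1$. Its second term continues the integral of (19) from $x=\Lambda/\omega$ to $x=i\Lambda/\omega$. Therefore

$$M^{++}=i\omega A^{++}+2\int_{i\Lambda/\omega}^1\frac{dx}x\,\Phi(x)+\text{a real term independent of }\omega ,\tag{23}$$

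with an error that vanishes as $\Lambda\to\infty$.

Put $L=\ln(\omega/m)-i\pi/2$. Since $\int_0^1(n-1)\,dx/x=-1$, the second term in (23) equals

$$\frac{\alpha W}{2\pi}(L^2-2L)+2\Phi_0(0)L$$

plus a real constant. It remains to find $\Phi_0(0)$. At $x=0$ we have $\mathbf R=\boldsymbol\rho_2$. Write $\cos\chi=1+(\cos\chi-1)$ in (20). For the first part we need

$$\int_{d>d_0}d\mathbf d\;e^{i\mathbf q\cdot\mathbf d}\,m^2(K_0^2+K_1^2)=\pi\Big[\Xi(q)-2\ln\frac{md_0}2-2C\Big],\tag{24}$$

$$\Xi(q)=-\frac{q^2}{m^2}\int_0^\infty tJ_0(qt/m)K_0^2(t)\,dt=-2\xi\tanh\xi,\qquad q=2m\sinh\xi .$$

To obtain (24), integrate by parts twice, using $t(K_0^2+K_1^2)=-(tK_0K_1)'$ and $2K_0K_1=-(K_0^2)'$. The last integral is the two-dimensional one-loop bubble.

Collecting the terms, we arrive at the main result:

$$\boxed{\,M^{++}=i\omega A^{++}+\frac{\alpha W}{2\pi}L^2+BL+c^{++}+o(1),\qquad B=\frac\alpha\pi\big[W\,\Xi(\Delta)-W_1\big]+B_C\,,}\tag{25}$$

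$$B_C=\frac{\alpha m^2}{\pi^2}\int d\boldsymbol\rho_1d\boldsymbol\rho_2\,e^{-i\boldsymbol\Delta\cdot\boldsymbol\rho_2}\big[K_0^2(md)+K_1^2(md)\big]\,w(\rho_1)\,(\cos\chi-1).\tag{26}$$

The constant $c^{++}$ is real and independent of $\omega$. It depends on the exact Green function at imaginary energies $|\varepsilon|\sim m$. The double logarithm is a pure Born term, and all higher orders in the field enter the logarithmic terms through $B_C$.

For helicity flip, the factor $x\bar x$ in (10) makes the integral of (16) converge. Thus $M^{+-}=i\omega A^{+-}+c^{+-}+o(1)$, with the real constant

$$c^{+-}=\alpha\int_0^\infty\rho\,w\,J_2(\Delta\rho)\,d\rho+2\int_0^1\frac{dx}x\int d\boldsymbol\rho_1d\boldsymbol\rho_2\,\mathcal P^{+-}w(\rho_1)\cos\chi .\tag{27}$$

At small $d$ the integral over $\phi$ is to be taken first.

A real polynomial in $L$ is the form required by a dispersion relation at fixed $\Delta$. At $\Delta=0$ this requirement was used in [13] to pass from the logarithm to the imaginary part. Here it has come out of the calculation.

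The real constants do not interfere with the imaginary leading amplitudes. The unpolarized cross section is therefore

$$\frac{d\sigma}{d\Omega}=\frac{\omega^2}{16\pi^2}\Big\{(A^{++})^2+(A^{+-})^2-\frac{A^{++}}\omega\Big[\alpha W\ln\frac\omega m+\pi B\Big]+o(1/\omega)\Big\}.\tag{28}$$

### 3.3 Zero momentum transfer

We now take the Molière potential [18],

$$V=-\frac\eta r\sum_i\alpha_ie^{-\beta_ir},\qquad\sum_i\alpha_i=1,\qquad\beta_i\sim r_c^{-1}\ll m .$$

We keep $\Delta$ in the preparatory formulas, since they are needed again below.

Pass to momentum space and combine the two denominators with a Feynman parameter $u$, $\bar u=1-u$. The numerator becomes $q_\perp^2-u\bar u\Delta^2$. The Fourier transform of $(q^2+\lambda^2)^{-2}$ is $e^{-\lambda r}/8\pi\lambda$, so at fixed $\tau$

$$\int d\boldsymbol\rho\,e^{-i\boldsymbol\Delta\cdot\boldsymbol\rho}\int dz\,EE'=2\pi\eta^2\sum_{i,j}\alpha_i\alpha_j\int_0^1du\,e^{-\lambda\tau}\Big(\frac2\tau-\frac{u\bar u\Delta^2}\lambda\Big),\tag{29}$$

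where $\lambda^2=u\bar u\Delta^2+u\beta_i^2+\bar u\beta_j^2$. The integrals over $\tau$ in (14) are elementary. With $v=u\bar u\Delta^2/\lambda^2$ they give

$$\begin{Bmatrix}W\\W_1\end{Bmatrix}=2\pi\eta^2\sum_{i,j}\alpha_i\alpha_j\int_0^1\frac{du}\lambda\begin{Bmatrix}2-v\\(2-v)\ln(m/2\lambda)-v\end{Bmatrix}.\tag{30}$$

The integral (26) converges at $\rho_{1,2}\lesssim1/m$. Screening changes it only at relative order $1/mr_c$, up to a logarithm. To this accuracy we use the Coulomb values $w=\pi\eta^2/\rho$ and $\chi=2\eta\ln(\rho_1/\rho_2)$. Let

$$h(z)=\frac{\Gamma(z)}{\Gamma(1-z)},\qquad g=-i\,h(\tfrac12+i\eta)\,h(1-i\eta)=\eta\,\frac{\Gamma(1-i\eta)\,\Gamma(\frac12+i\eta)}{\Gamma(1+i\eta)\,\Gamma(\frac12-i\eta)} .$$

The two-dimensional Fourier transform of $\rho^{-2a}$ is $\pi4^{1-a}h(1-a)\,q^{2a-2}$. Applying this to $\rho_1^{-1+2i\eta}$ and $\rho_2^{-2i\eta}$ and using (24), we get

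$$B_C=2\alpha\eta^2\operatorname{Re}\Big\{ig\int d\mathbf q\,\frac{\Xi(q)-\Xi(\Delta)}{q^{1+2i\eta}\,|\mathbf q-\boldsymbol\Delta|^{2-2i\eta}}\Big\}.\tag{31}$$

The term $\Xi(\Delta)$ comes from the $-1$ in (26). The integral converges absolutely.

At $\Delta=0$ we use

$$\int_0^\infty\frac{\Xi(q)}{q^2}\,dq=-\frac1m\int_0^\infty\frac{\xi\,d\xi}{\sinh\xi}=-\frac{\pi^2}{4m},$$

and (25) becomes

$$M=i\omega A^{++}+4\alpha\eta^2\sum_{i,j}\frac{\alpha_i\alpha_j}{\beta_i+\beta_j}\Big(L^2+2L\ln\frac{2\beta_{ij}}m\Big)+\frac{\pi^3\alpha\eta^2}m\,L\operatorname{Im}g+c^{++}.\tag{32}$$

Here $\ln\beta_{ij}=(\beta_i\ln\beta_i-\beta_j\ln\beta_j)/(\beta_i-\beta_j)-1$ and $\beta_{ii}=\beta_i$.

The term with $\operatorname{Im}g$ has real part $(\pi^3\alpha\eta^2/m)\operatorname{Im}g\,\ln(\omega/m)$ and imaginary part $-(\pi^4\alpha\eta^2/2m)\operatorname{Im}g$. These are exactly Eqs. (35) and (37) of [13]. The real part of the forward amplitude, which is absent at the order considered in [1], was first calculated in [2].

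### 3.4 Non-zero momentum transfer

To evaluate (31) at any $\Delta$, we use the Mellin representation

$$\Xi(q)=\int\frac{d\nu}{2\pi i}\,\Omega(\nu)\Big(\frac q{2m}\Big)^{2\nu},\qquad\Omega(\nu)=-\frac{\pi^{3/2}\,\Gamma(\nu)}{\sin\pi\nu\;\Gamma(\nu+\frac12)},\qquad0<\operatorname{Re}\nu<\tfrac12 .\tag{33}$$

Its residues reproduce the Taylor series of $-2\xi\tanh\xi$. The integral over $\mathbf q$ then follows, by analytic continuation, from

$$\int\frac{d\mathbf q}{q^{2a}|\mathbf q-\boldsymbol\Delta|^{2b}}=\pi\Delta^{2-2a-2b}\,h(1-a)\,h(1-b)\,h(a+b-1),$$

with $a=\frac12+i\eta-\nu$ and $b=1-i\eta$. Since $h(z)h(1-z)=1$, we obtain, with $y=\Delta/2m$,

$$B_C=\frac{2\pi\alpha\eta^2}\Delta\big[\Xi_\eta-\Xi(\Delta)\big],\tag{34}$$

$$\Xi_\eta=\operatorname{Re}\int\frac{d\nu}{2\pi i}\,\Omega(\nu)\,y^{2\nu}\,h(\tfrac12+i\eta)\,h(\tfrac12-i\eta+\nu)\,h(\tfrac12-\nu).\tag{35}$$

For the Molière potential, (25), (30) and (34) give

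$$\begin{aligned}M^{++}=i\omega A^{++}&+\alpha\eta^2\sum_{i,j}\alpha_i\alpha_j\int_0^1\frac{du}\lambda\Big\{(2-v)\Big[L^2+2L\Big(\ln\frac{2\lambda}m+\Xi(\Delta)\Big)\Big]+2vL\Big\}\\&+\frac{2\pi\alpha\eta^2}\Delta\big[\Xi_\eta-\Xi(\Delta)\big]L+c^{++}.\end{aligned}\tag{36}$$

This formula covers all momentum transfers from zero to $\Delta\gg m$.

In the pure Coulomb field $\lambda=\Delta\sqrt{u\bar u}$ and $v=1$. Then $W=2\pi^2\eta^2/\Delta$ and $W_1=W[\ln(2m/\Delta)-1]$, so that

$$\boxed{\,M^{++}=i\omega A^{++}+\frac{\pi\alpha\eta^2}\Delta\Big\{L^2+2L\Big[\ln\frac\Delta{2m}+1+\Xi_\eta\Big]\Big\}+c^{++}+o(1).}\tag{37}$$

For $y<1$ we close the contour in (35) to the right. The poles at half-integer and at integer $\nu$ give, respectively, the two terms of

$$\begin{aligned}\Xi_\eta={}&\pi^2y\operatorname{Im}\big[g\;{}_3F_2(\tfrac12,1-i\eta,1-i\eta;\,1,1;\,-y^2)\big]\\&-2y^2\operatorname{Re}\big[(1-2i\eta)^2\,{}_4F_3(1,1,\tfrac32-i\eta,\tfrac32-i\eta;\,\tfrac32,\tfrac32,\tfrac32;\,-y^2)\big].\end{aligned}\tag{38}$$

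By analytic continuation (38) holds for all $y>0$. At $\eta=0$ it reduces to $\Xi(\Delta)$.

The cross section (28) in the Coulomb field is

$$\frac{d\sigma}{d\Omega}=\frac{\omega^2}{16\pi^2}\big[(A^{++})^2+(A^{+-})^2\big]-\frac{\alpha\eta^2\omega A^{++}}{8\Delta}\Big[\ln\frac{\omega\Delta}{2m^2}+1+\Xi_\eta\Big]+o(\omega).\tag{39}$$

At $m^2/\omega\ll\Delta\ll m$ we have $\Xi_\eta\approx\pi^2y\operatorname{Im}g$, and the Coulomb term of (32) is recovered. The Born term of (37) becomes

$$\operatorname{Im}M^{++}-\omega A^{++}=-\frac{\pi^2\alpha\eta^2}\Delta\Big(\ln\frac{\omega\Delta}{2m^2}+1\Big).\tag{40}$$

This can be checked independently by the method of equivalent photons. At impact parameter $\rho\gg1/m$ the absorptive part is

$$\frac{Z^2\alpha\,\omega}{\pi^2}\int dq\,q\,K_1^2(q\rho)\,\sigma_{\gamma\gamma}.$$

The correction comes from $q\sim1/\rho$, where the Breit–Wheeler cross section [19] is $\sigma_{\gamma\gamma}=(2\pi\alpha^2/\omega q)[\ln(2\omega q/m^2)-1]$. The power divergence at small $q$ belongs to the leading term and is removed by analytic continuation:

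$$\int_0^\infty q^\nu K_1^2(q\rho)\,dq=-\frac{\pi^2}{4\rho}\big[1+\nu(2-C-\ln8\rho)+O(\nu^2)\big].$$

The result is $-(\pi\alpha\eta^2/2\rho)[\ln(\omega/4m^2\rho)+1-C]$. Its Fourier transform coincides with (40), including the constant.

At $m\ll\Delta\ll\omega$ we close the contour in (35) to the left. The double pole at $\nu=0$ gives

$$\Xi_\eta=-\ln\frac{\Delta^2}{m^2}-2f(\eta)+O(m/\Delta),\qquad f(\eta)=\operatorname{Re}\psi(\tfrac12+i\eta)-\psi(\tfrac12),$$

where $\psi=\Gamma'/\Gamma$. The term $-2f$ also follows directly from (26) at $m=0$, since the angular integration leaves $\int_0^\infty(\cos2\eta t-1)\,dt/\sinh t=-f(\eta)$. The electron mass cancels in (39), as it should, and

$$\operatorname{Im}M^{++}=\omega A^{++}-\frac{\pi^2\alpha\eta^2}\Delta\Big[\ln\frac\omega{2\Delta}+1-2f(\eta)\Big].\tag{41}$$

In this region $A^{+\pm}\propto\Delta^{-2}$, so the relative correction to the cross section is of order $\theta\ln(1/\theta)$, where $\theta=\Delta/\omega$ is the scattering angle. For lead $2f\approx2.6$. The higher orders in $Z\alpha$ thus cancel a large part of the Born logarithm in (41) at angles of practical interest.

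Thus, the first energy correction to the small-angle Delbrück cross section is determined, at every momentum transfer and to all orders in $Z\alpha$, by the quasiclassical Green function and its continuation to imaginary energy.
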